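\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newtheorem{Prob}{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\AGamL}{\mathrm{A\Gamma L}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the conjugacy and pronormality\\ of nilpotent subgroups of maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Sylow's conjugacy theorem to two primes: in every finite group, the nilpotent
$\{p,q\}$-subgroups of maximal order are conjugate, and hence pronormal. With no restriction on the
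number of primes, we prove that the nilpotent subgroups of maximal order of a finite group $G$ are
conjugate and pronormal, unless $G$ has a component from a fixed finite list or a Mersenne prime
greater than~$3$ is involved in the action of $G$ on its Fitting subgroup. Examples show that both
exceptions are necessary. In particular, conjugacy fails in a solvable group of order $2^{28}3^{14}7^4$.
\end{abstract}

\section*{Introduction}

All groups below are finite, except for the algebraic groups in Lemma~\ref{lie}. A statement marked
mod CFSG depends on the classification of finite simple groups. The letter $\pi$ stands for a set of primes.

Sylow subgroups exist in every group and form one conjugacy class. They are also {\it pronormal}: a
Sylow subgroup $H$ and any conjugate $H^g$ are conjugate already in $\langle H,H^g\rangle$. The search for
``theorems like Sylow's''~\cite{Hall} aims to carry these facts over from one prime to a set $\pi$, and it has
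mostly dealt with $\pi$-Hall subgroups. Wielandt~\cite{Wie} showed that these are conjugate when one
of them is nilpotent. Vdovin and Revin~\cite{VR} showed (mod CFSG) that they are pronormal whenever
they are conjugate, and that they need not be pronormal otherwise. Such theorems say nothing about the many groups
that have no $\pi$-Hall subgroup.

A Sylow $p$-subgroup can also be defined as a $p$-subgroup of maximal order, and with this definition existence is
automatic. The $\pi$-subgroups of maximal order are not conjugate in general, as the two classes of subgroups
$\Sym_4$ in $\PSL_3(2)$ show. So we retain one more feature of $p$-groups, their nilpotency. Following~\cite{Vd}, we call
a nilpotent subgroup of $G$ {\it large} if its order is the greatest among the orders of nilpotent subgroups of~$G$.
Similarly, a {\it $\pi$-large} subgroup is a nilpotent $\pi$-subgroup of the greatest possible order.

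\begin{Ex}
Let $\pi=\{2,3\}$. The $\pi$-large subgroups of $\Alt_7$ have order $12$, so they contain no nontrivial Sylow subgroup
of $\Alt_7$. The large subgroups of the solvable group $\AGamL_1(9)$ have order $16$ and meet its Fitting subgroup trivially.
\end{Ex}

\begin{Prob}
When are the $\pi$-large subgroups of a group conjugate? When are they pronormal?
\end{Prob}

For large subgroups the answer is known in two classes of groups.

$\bullet$ In a group of odd order they contain the Fitting subgroup (see \cite{AG,Bi1,Ar}). Hence they are
the nilpotent injectors, which are conjugate~\cite{Mann}.

$\bullet$ In simple groups of Lie type and in alternating and symmetric groups they were determined by Vdovin~\cite{Vd}.

\noindent
Example 1 shows that the first approach breaks down in groups of even order. Bialostocki~\cite{Bi2} worked instead with
the maximal nilpotent overgroups of the largest subgroups of class at most~$2$; on their conjugacy see
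also~\cite{Neu}. That is a different family of subgroups.

Our first theorem requires nothing of the group.

\begin{Theo}\label{two}
Let $p$ and $q$ be primes. In every group $G$, any two $\{p,q\}$-large subgroups $H$ and $K$ are conjugate in
$\langle H,K\rangle$. In particular, these subgroups form one conjugacy class and are pronormal.
\end{Theo}

If $q$ does not divide $|G|$, this is the conjugacy of Sylow subgroups. If $G$ has nilpotent $\{p,q\}$-Hall subgroups,
it is their conjugacy, known from~\cite{Wie}. The proof uses Sylow's theorem only.

Next we allow all primes at once. Recall that a {\it component} of $G$ is a subnormal quasisimple subgroup, and that
a {\it Mersenne prime} is a prime of the form $2^k-1$.

\begin{Theo}\label{all} {\rm (mod CFSG)}
There is an absolute constant $c$ with the following property. Suppose that a group $G$ satisfies two conditions:

{\rm (a)} for every Mersenne prime $p>3$, the $2$-elements of $G$ centralize $O_p(G)$ and the $p$-elements of $G$
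centralize $O_2(G)$;

{\rm (b)} $|L/Z(L)|>c$ for every component $L$ of $G$.

\noindent
Then any two large subgroups $H$ and $K$ of $G$ are conjugate in $\langle H,K\rangle$. In particular, the large subgroups
form one conjugacy class and are pronormal.
\end{Theo}

No restriction is placed on the composition factors of $G/F^*(G)$. The classification is needed only when $G$ has
components. Without it we obtain, for instance, the conjugacy of large subgroups in all solvable groups whose order is
divisible by no Mersenne prime greater than~$3$. We have not tried to make $c$ small.

The last theorem shows that neither (a) nor (b) can be dropped, and that Theorem~\ref{two} does not extend to three primes.

\begin{Theo}\label{neg}
$(1)$ For every Mersenne prime $p>3$ there is a solvable group $G$ with nonconjugate large subgroups such that $F(G)$ is a
$\{3,p\}$-group. For $p=7$ one can take $|G|=2^{28}3^{14}7^4$.

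$(2)$ There is a group $G$ with $F^*(G)=\Alt_5^6\times\PSL_2(8)^4$ that has nonconjugate large subgroups.

$(3)$ If $\pi$ is finite, $|\pi|\ge3$ and $2,3\notin\pi$, then some group $G$ has nonconjugate $\pi$-large subgroups.

In each case, if $s$ is an odd prime not dividing $|G|$, then $G\wr\Z_s$ has a large $($respectively, $\pi$-large$)$
subgroup that is not pronormal.
\end{Theo}

Theorems \ref{two} and \ref{neg} together give

\begin{Cor}
For a finite set $\pi$ of primes greater than $3$ the following are equivalent:

$(1)$ the $\pi$-large subgroups of every group are conjugate;

$(2)$ the $\pi$-large subgroups of every group are pronormal;

$(3)$ $|\pi|\le2$.
\end{Cor}

The proofs of Theorems \ref{two} and \ref{all} compare two subgroups with their intersection and their join, as in the
measuring argument of Chermak and Delgado~\cite{CD}. The join of two nilpotent subgroups is rarely nilpotent. We get around
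this by choosing conjugates with the largest intersection, and then taking the join at one prime and the intersection at the other.
Lemmas \ref{lin} and \ref{fit} belong to the circle of ideas around Burnside's ``other'' $p^aq^b$-theorem (see~\cite{Gl}).
Step~1 in Section~3 adapts an argument of Mann~\cite{Mann}, and the passage to $G\wr\Z_s$ is taken from~\cite{VR}.

\section{Notation, conventions, and preliminary results}

We write $n_s$ for the $s$-part of an integer $n$. If $N$ is nilpotent, then $N_s$ and $N_{s'}$ are its Sylow $s$-subgroup and its
$s'$-Hall subgroup. For a prime $s$ put $\theta_s=s^{1/(s-1)}$. Thus $\theta_2=2$, $\theta_s\le\sqrt3$ for odd $s$, and an
$s$-subgroup of $\Sym_n$ has order at most $\theta_s^{n-1}$. We use the elementary fact that a prime power of the form
$2^k\pm1$, $k\ge2$, is either a prime or~$9$. A group with trivial center is identified with its group of inner automorphisms, and the
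{\it outer image} of a group acting on it is the image in its outer automorphism group.

Let $Y\le K\wr\Sym_n$ be transitive on the coordinates. The {\it local group} of $Y$ is the projection, to the first
coordinate, of the stabilizer of this coordinate in~$Y$.

\begin{Lemma}\label{wr}
Let $Y\le K\wr\Sym_n$ be nilpotent and transitive, with local group~$N$.

$(1)$ $|Y_s|\le|N_s|(\theta_s|N_s|)^{n_s-1}$ for every prime $s$. In particular, $|Y|<(2|N|)^n$.

$(2)$ Suppose that $n>1$, $|Y|\ge a^n$ and $4|N|\le a^2$ for some $a>0$. Then $n$ is a power of a prime $s$, the group
$Y_{s'}$ projects injectively into $N$, and $\theta_s|N_s|\ge\min\{a,a^2/|N|\}$.
\end{Lemma}

\begin{proof}
The group $Y_{s'}$ centralizes $Y_s$ and permutes its orbits transitively. So these orbits have length $n_s$, and the
restriction of $Y_s$ to the coordinates of one orbit is faithful. This gives the bound on $|Y_s|$. Since
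$\sum_s(n_s-1)\le n-1$, we get (1).

In (2), if $n$ is not a prime power, then $n_s\le n/2$ for all $s$, and $|Y|<2^n|N|^{n/2}\le a^n$. So $n$ is a power of some $s$.
Then $Y_{s'}$ is faithful on the first coordinate, and $a^n\le|N|(\theta_s|N_s|)^{n-1}$, which gives the last claim.
\end{proof}

Taking $K=1$ on each orbit, we see that a nilpotent subgroup of $\Sym_n$ has order less than~$2^n$.

\begin{Lemma}\label{lin}
Let $W$ be an elementary abelian $p$-group and $Y$ an irreducible nilpotent $p'$-subgroup of $\GL(W)$ with $|Y|\ge|W|$.
Let $r$ be an odd prime dividing $|Y|$. Then either $p>3$ is a Mersenne prime and $|Y|$ is even, or $p=2$ and $r$ is a Mersenne prime.
\end{Lemma}

\begin{proof}
Write $W=W_1\oplus\dots\oplus W_n$, where $Y$ permutes the summands transitively and the local group $N\le\GL(W_1)$ is
irreducible and primitive. Put $w=|W_1|$. All abelian normal subgroups of $N$ are cyclic. By \cite[Theorem 5.4.10]{Gor}, $N_{2'}$ is
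cyclic and $N_2$ is cyclic, dihedral, semidihedral or quaternion. So $N$ has a cyclic subgroup $C$ of index at most~$2$.
It acts homogeneously on $W_1$, whence $|C|$ divides $w-1$.

Suppose that $|N|\ge w$. Then $|N:C|=2$, $p$ is odd and $|C|=w-1$. Thus $C$ is a Singer cycle, $w=w_0^2$, and the elements of
$N_2\setminus C$ raise the elements of $C$ to the power $w_0$. They centralize $C_{2'}$, so $w_0+1$ is a power of $2$ and $w_0=p$ is a
Mersenne prime. If $p>3$, we are done. If $p=3$, then $N$ is a $2$-group.

Suppose that $|N|<w$. Since $|Y|\ge w^n$, Lemma~\ref{wr}(1) gives a prime $s$ with $\theta_s|N_s|>w$. Then $N_s\ne1$ and
$|N:N_s|<2$, so $N$ is an $s$-group. If $s$ is odd, then $N=C$ has order $w-1$, so $p=2$ and $s$ is a Mersenne prime.

We may therefore assume that $N$ is a nontrivial $s$-group, where $s=2$, or $p=2$ and $s$ is a Mersenne prime. It remains to
prove that $r=s$. If not, $r$ divides $n$, and $n=ab$ with $a=n_s$ and $b\ge3$ odd. By Lemma~\ref{wr}(1),
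$|Y|\le(2w)^a2^{a-1}3^{(b-1)/2}$. As $w\ge3$, we have
$$w^{a(b-1)}3^{-(b-1)/2}\ge3^{2a-1}>2^{2a-1}.$$
Hence $|Y|<w^{ab}$, a contradiction.
\end{proof}

\begin{Lemma}\label{fit}
Let $G$ satisfy condition {\rm(a)} of Theorem~$\ref{all}$, and let $H$ be large in $G$. If $r$ is an odd prime and $p\ne r$ is a
prime with $(p,r)\ne(2,3)$, then $H_r$ centralizes $O_p(G)$.
\end{Lemma}

\begin{proof}
Otherwise let $R$ be minimal among the $H$-invariant subgroups of $O_p(G)$ not centralized by $H_r$, and put $W=R/\Phi(R)$.
By coprime action $R=[R,H_r]$ and $C_W(H_r)=1$. The minimality of $R$ now shows that $H$ is irreducible on $W$. So $H_p$
centralizes $W$, and $Y=H_{p'}/C$ is irreducible on $W$, where $C=C_{H_{p'}}(W)=C_{H_{p'}}(R)$. Since $H_r$ centralizes $H\cap R$,
we have $H\cap R\le\Phi(R)$. The nilpotent group $(H_pR)\times C$ thus has order at least $|H||W|/|Y|$. Hence $|Y|\ge|W|$,
and Lemma~\ref{lin} contradicts~(a).
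\end{proof}

\begin{Lemma}\label{lift}
Let $E\trianglelefteq G$ be a product of components such that $Z=Z(E)$ is a $2$-group, and put $\widetilde E=E/Z$. Let $N\le G/E$ and
$Y\le\Aut(\widetilde E)$ be nilpotent subgroups with the same outer image. The greatest order of a nilpotent subgroup of $G$ with images
$N$ and $Y$ is
$$|N|\cdot|Y\cap\widetilde E|\cdot|C_Z(N_{2'})|,$$
and any two such subgroups of this order are conjugate in their join.
\end{Lemma}

\begin{proof}
The group $G/Z$ is the group of pairs in $G/E\times\Aut(\widetilde E)$ whose entries have the same outer image. Let $M/Z$ be its
intersection with $N\times Y$. This is a nilpotent group of order $|N||Y\cap\widetilde E|$ with images $N$ and $Y$. So $M$ is solvable, with a normal
Sylow $2$-subgroup $P$ and a nilpotent $2'$-Hall subgroup $O$. By coprime action $P=C_P(O)Z$, so $C_P(O)\times O$ has the required
images and order.

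A nilpotent subgroup $H$ with images $N$ and $Y$ lies in $M$, and $H\cap Z\le C_Z(N_{2'})$. This gives the upper bound. If it is attained,
then $H_{2'}$ is a $2'$-Hall subgroup of $M$ and $H=C_P(H_{2'})\times H_{2'}$. Hall's conjugacy theorem, applied in the join, gives the last claim.
\end{proof}

\begin{Lemma}\label{lie}
Let $S$ be a simple group of Lie type in characteristic $p$, not of type $A_1$. If $|S|$ is sufficiently large, then every nilpotent
subgroup $N\le\Aut(S)$ with $|N|\ge|S|_p/2$ is a $p$-group.
\end{Lemma}

\begin{proof}
Let $\widehat S=\mathbf G^\sigma$ be the group of inner-diagonal automorphisms of $S$. Here $\mathbf G$ is an adjoint simple algebraic group
of rank $l\ge2$, with root system $\Phi$ and Weyl group $W$. Define $q$ by $|S|_p=q^{|\Phi^+|}$ (it is irrational for the Suzuki and Ree groups).
Then $|\Aut(S):\widehat S|\le6\log_2q$. We use two known facts.

(i) If $x\in\Aut(S)$ has prime order different from $p$, then $|C_{\widehat S}(x)|_p\le|S|_p\,q^{1-l}$. This is read off from the description of
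centralizers of semisimple, graph, field and graph-field automorphisms in \cite[Sections 4.2, 4.5, 4.7, 4.9]{GLS}.

(ii) A nilpotent $p'$-subgroup of $\widehat S$ normalizes a $\sigma$-stable maximal torus of $\mathbf G$ \cite[II.5.16]{SS}.

Suppose that $N$ is not a $p$-group, and write $N\cap\widehat S=U\times R$, where $U$ is the Sylow $p$-subgroup. Then
\begin{equation}\label{UR}
|U||R|\ge\frac{|S|_p}{12\log_2q},\qquad |U|\le|S|_p\,q^{1-l},
\end{equation}
the second inequality by (i). Let $\mathbf T$ be a torus normalized by $R$ as in (ii), and put $R_1=R\cap\mathbf T$. Then $R/R_1$ embeds in $W$.
We bound $l$ first, and then $q$.

Suppose that $l>60$, so that $S$ is classical. As $W$ embeds in $\Sym_{2l}$, we have $|R|\le(q+1)^l4^l\le q^{4l}$, and so
$|U|\ge|S|_p\,q^{-5l}$. Each $y\in R$ centralizes $U$. Hence at most $10l$ roots of a maximal torus containing $y$ are nontrivial on~$y$.

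Embed $\widehat S$ in $\PGL_d(q^2)$ by means of the natural module, of dimension $d>l$ (for type $B_l$ and $p=2$ use type $C_l$). Let $\nu$ be the
codimension of a largest eigenspace of a lift of $y$, over the algebraic closure. At least $d\nu$ ordered pairs $(\lambda,\mu)$ of weights of this module
carry different eigenvalues. For all but at most $d$ of them $\lambda-\mu$ is a root, and each root arises at most twice. So
$d(\nu-1)/2\le10l$, and $\nu\le20$.

As $d>60$, the eigenvalue of greatest multiplicity lies in $\mathbb F_{q^2}$. Thus $y$ has a unique lift in $\GL_d(q^2)$ whose fixed space has codimension at most $20$, and these lifts form a
group isomorphic to $R$. All values of its Brauer character have real part at least $d-40$. Averaging them, we find that this $p'$-group fixes a subspace of codimension at most
$40$ pointwise. Therefore $|R|\le|\GL_{40}(q^2)|<q^{3200}$, and \eqref{UR} bounds~$l$.

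Now $l$ is bounded, so the implied constants below are absolute. By \eqref{UR} it suffices to show that $|U||R|=O(|S|_p/q)$. If $R_1=1$, this follows from the
second inequality in \eqref{UR}. Otherwise the roots trivial on $R_1$ form a proper subsystem $\Psi$ of $\Phi$, of rank $l_1$, say.
It is the root system of $C_{\mathbf G}(R_1)^\circ$, which has index at most $|W|$ in $C_{\mathbf G}(R_1)$. So $|U|=O(q^{|\Psi^+|})$.
The group $R_1$ lies in the intersection of the kernels of the roots in $\Psi$, so $|R|=O(q^{l-l_1})$. Finally,
$$|\Phi^+|-|\Psi^+|\ge l-l_1+1.$$
This is clear if $l_1=l$. If $l_1<l$, then $\Psi$ lies in a parabolic subsystem of rank $l_1$, which for a suitable base omits $l-l_1$ simple roots
and the highest root.
\end{proof}

To a sufficiently large simple group $S$ we attach an odd prime $r(S)$ as follows.

$\bullet$ If $S$ is alternating, then $r(S)=3$.

$\bullet$ If $S$ is of Lie type in odd characteristic $p$, then $r(S)=p$.

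$\bullet$ If $S=\PSL_2(q)$ with $q$ even and one of $q\pm1$ is a prime, then $r(S)$ is this prime.

\noindent
In the other cases $r(S)$ is undefined, and the condition $r(S)\ne r$ is regarded as true for every~$r$.
For a component $L$ put $r(L)=r(L/Z(L))$.

Call $q$ {\it special} if $q=p^2$, where $p>3$ is a prime and $p+\eta$ is a power of $2$ for some $\eta=\pm1$. In this case let $T$ be a
cyclic torus of order $q-1$ in $\PGL_2(q)$. The elements of $N_{\Aut(\PSL_2(q))}(T)$ that act on $T$ trivially or as $t\mapsto t^{\eta p}$
form a group $T^*$ of order $2(q-1)$. It centralizes $T_{2'}$, so it is nilpotent. It maps onto $\Out(\PSL_2(q))$ and meets $\PSL_2(q)$ in a subgroup of order $(q-1)/2$.

\begin{Lemma}\label{psl}
Let $S=\PSL_2(q)$ with $q=p^f$ sufficiently large, and let $Y\le\Aut(S)\wr\Sym_n$ be nilpotent and transitive with $|Y|\ge q^n$.
Then one of the following holds:

$(1)$ $Y$ is a $2$-group or an $r(S)$-group;

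$(2)$ $n=1$ and $Y$ is a cyclic torus of order $q+1$ in $\PGL_2(q)$;

$(3)$ $n=1$, $q$ is special and $Y=T^*$ for some torus $T$.

\noindent
In cases $(2)$ and $(3)$, if $t$ is an odd prime dividing $|Y|$, then $Y_t$ is a Sylow subgroup of $YS$ and $Y=C_{YS}(Y_t)$.
\end{Lemma}

\begin{proof}
Let $N$ be the local group and $N_0=N\cap\PGL_2(q)$. By Lemma~\ref{wr}(1), $|N|>q/2$, so $|N_0|>q/(2f)$. By Dickson's theorem
\cite[II.8.27]{Hup}, $N_0$ is a $p$-group, a dihedral $2$-group, or a cyclic group of order dividing $q\pm1$.

Suppose that $N_0$ is a $p$-group. A nontrivial $p'$-element of $N$ would act on the Sylow $p$-subgroup $\mathbb F_q$ of $S$ containing $N_0$ as a
semilinear map that is not linear. Such a map has at most $\sqrt q<|N_0|$ fixed points. So $N$ is a $p$-group.

In the other cases $N_0$ has a characteristic cyclic subgroup $C$ of index at most $2$, and $|C|>q/(4f)$. It lies in a unique torus $T$ of order
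$q-\varepsilon$, $\varepsilon=\pm1$. The group $N_{\Aut(S)}(T)/T$ has order $2f$ and acts on $T$ by the maps $t\mapsto t^{\pm p^j}$; it is cyclic if $\varepsilon=-1$.
Assume that a prime $s$ divides $|N:N_0|$. Write $q=q_0^s$ and take $x\in N_s$ of order $s$ modulo $N_0$. Then $x$ centralizes $C_{s'}$.

If $s$ is odd, then $|C_T(x)|=q_0-\varepsilon$ and $|T|_s\le s(q_0-\varepsilon)_s$. So $|C|\le s(q_0+1)$, which is too small. If $s=2$ and
$\varepsilon=-1$, then $x^2$ inverts $T$, and $|C|\le(q+1)_2\le2$. Hence $s=2$, $\varepsilon=1$, and $x$ acts as $t\mapsto t^{\eta q_0}$ with
$\eta=\pm1$. It follows that
\begin{equation}\label{C}
|C|\ \text{ divides }\ (q_0-\eta)(q_0+\eta)_2.
\end{equation}
Since $(q_0+\eta)_2\le f(p+1)$ and $|C|>q/(4f)$, we get $f=2$. Then every Sylow subgroup of $N$ has order at most $8(p+1)$. So $N$ is not a $2$-group, and $N_0$ is cyclic; we may take $C=N_0$.

We have shown that $N$ is one of the following: (i) a $p$-group; (ii) a dihedral $2$-group in $\PGL_2(q)$; (iii) a subgroup of a torus $T$; (iv) a group with $q=p^2$ as in
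the previous paragraph. Always $|N|\le2f(q+1)$.

Let $n=1$, so that $|N|\ge q$. Types (i) and (ii) give (1), and type (iii) gives (2). In type (iv) we must have $C=T$, and \eqref{C} gives (3).

Let $n>1$. By Lemma~\ref{wr}(2), $n$ is a power of a prime $s$ with $\theta_s|N_s|\ge\min\{q,q^2/|N|\}$. This excludes type (iv), and shows that $N$ is an $s$-group
in types (i) and (ii). In type (iii) it gives $\theta_s|N_s|>q-1$. If $s=2$, then $|T:N_2|\le2$, and $N$ is a $2$-group. If $s$ is odd, then $N_s=T$, so $q$
is even and $s=|T|=r(S)$. As $Y_{s'}$ embeds in $N$, we obtain (1) in all cases.

For the last assertion, note that $Y_t$ is a Sylow subgroup of $YS$ by order. Its centralizer normalizes the torus, and is found from the action of the
normalizer described above.
\end{proof}

Let $H\le G$, and let $\Delta$ be an $H$-orbit of $n$ components, with simple quotient $S$. We denote by $Y_\Delta(H)$ the image of $H$ in
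$\Aut(S^n)=\Aut(S)\wr\Sym_n$. The kernel of this action is the centralizer in $H$ of the product $E_\Delta$ of these components.

\begin{Lemma}\label{comp} {\rm (mod CFSG)}
Let $H$ be large in $G$, and let $Y=Y_\Delta(H)$ with $|S|$ sufficiently large. If $S\simeq\PSL_2(q)$, then $Y$ is as in Lemma~$\ref{psl}$.
Otherwise no odd prime other than $r(S)$ divides $|Y|$.
\end{Lemma}

\begin{proof}
For a prime $t$, let $X$ be the preimage in $E_\Delta$ of a Sylow $t$-subgroup of $S^n$. The group $C_H(E_\Delta)X$ is nilpotent, of order at least
$|C_H(E_\Delta)||S|_t^n$. Hence $|Y|\ge|S|_t^n$ for every $t$. This settles the case of $\PSL_2(q)$. Let $N$ be the local group of~$Y$.

Let $S$ be another group of Lie type, in characteristic $p$, and put $a=|S|_p$. By Lemmas \ref{wr}(1) and \ref{lie}, $N$ is a $p$-group, and so
$|N|\le6a\log_2a$. If $n>1$, then the prime $s$ of Lemma~\ref{wr}(2) satisfies $N_s\ne1$. So $s=p$. In either case $Y$ is a $p$-group.

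Let $S=\Alt_k$ and $a=|S|_2\ge2^{k-1}/(k+1)$. By \cite[Section 2]{Vd}, for $k\ge7$ a large subgroup of $\Sym_k$ or $\Alt_k$ is a Sylow $2$-subgroup, unless
$k\equiv3\pmod4$. In that case it is the direct product of $\Z_3$ with a Sylow $2$-subgroup of $\Sym_{k-3}$ or $\Alt_{k-3}$, respectively. In particular,
$|N|\le3a$, and $M=N\cap S$ has order at most $3a/2$. By Lemma~\ref{lift}, applied in $HE_\Delta$, the group $Y$ has the greatest order among the nilpotent subgroups of
$\Aut(S^n)$ with the same outer image. If $n=1$, then $Y$ is therefore large in $YS$, and it is a $\{2,3\}$-group.

Let $n>1$. By Lemma~\ref{wr}(2), $n$ is a power of a prime $s$ with $\theta_s|N_s|\ge a/3$. For odd $s$ we have $|N_s|\le3^{k/2}$, so $s=2$.
The outer image of $Y$ is then a $2$-group. Comparing $Y$ with a Sylow $2$-subgroup of $YS^n$, we get $|Y\cap S^n|\ge a^n$. If $Y_{2'}\ne1$, then
$|M_2|\le|M|/3\le a/2$, and
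$$|Y\cap S^n|\le|M_2|^n|M_{2'}|\le(3a/2)(a/2)^{n-1}<a^n.$$
Thus $Y$ is a $2$-group.
\end{proof}

The last lemma is the source of our examples. Fix distinct primes $s,t\in\pi$, and let $X$ be a group with an epimorphism $\varphi$ onto $\Z_s\times\Z_t$.
For $d\mid st$, let $x_d$ be the maximum of $|N\cap\ker\varphi|$ over the nilpotent $\pi$-subgroups $N\le X$ with $|\varphi(N)|=d$. We call the numbers $x_d$ the
{\it profile} of~$X$.

\begin{Lemma}\label{fib}
Let $X$ and $Y$ be groups with profiles $x_d$ and $y_d$. Let $G$ consist of the tuples $(g_1,g_2,h_1,h_2)\in X\times X\times Y\times Y$ whose entries have images of the form
$$(u_1,v_1),\quad(u_2,v_2),\quad(u_1,v_2),\quad(u_2,v_1)$$
in $\Z_s\times\Z_t$. If
\begin{equation}\label{prof}
st\,x_1x_{st}\,y_sy_t>(d\,x_dy_d)^2\quad\text{for all } d\mid st,
\end{equation}
then $G$ has nonconjugate $\pi$-large subgroups.
\end{Lemma}

\begin{proof}
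Take subgroups of the four factors on which $x_{st}$, $x_1$, $y_s$ and $y_t$ are attained, in this order. Their direct product meets $G$ in a nilpotent $\pi$-subgroup of
order $st\,x_1x_{st}y_sy_t$.

Interchanging the indices $1$ and $2$ gives an automorphism $\tau$ of $G$. Let $H$ be $\pi$-large, and suppose that $H^\tau$ is conjugate to $H$. Then the image of $H$ in the
abelian group of tuples $(u_1,v_1,u_2,v_2)$ is $\tau$-invariant. So its four projections to $\Z_s\times\Z_t$ listed above have the same order $d$, and its own order is at most $d^2$.
Hence $|H|\le(d\,x_dy_d)^2$, contrary to \eqref{prof}.
\end{proof}

\section{Proof of Theorem \ref{two}}

We may assume that $p\ne q$. Since $H$ and $K$ are $\{p,q\}$-large in $\langle H,K\rangle$, it is enough to prove that they are conjugate in $G$.
Write $H=A\times B$ and $K=A'\times B'$, where $A,A'$ are $p$-groups and $B,B'$ are $q$-groups. Then $|A|=|A'|$ and $|B|=|B'|$.
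Replace $K$ by a conjugate for which $|H\cap K|$ is as large as possible, and put $A_0=A\cap A'$ and $B_0=B\cap B'$.

Both $A$ and $A'$ lie in $C_G(B_0)$. By Sylow's theorem there is $x\in C_G(B_0)$ such that $P=\langle A,A'^x\rangle$ is a $p$-group. The intersection
$H\cap K^x$ contains $(A\cap A'^x)\times B_0$. So $|A\cap A'^x|\le|A_0|$ by the choice of $K$, and $|P|\ge|A|^2/|A_0|$. The group $P\times B_0$ is a nilpotent
$\{p,q\}$-group, whence
$$\frac{|A|^2}{|A_0|}\,|B_0|\le|A||B|,\qquad\text{that is,}\qquad|A:A_0|\le|B:B_0|.$$
Interchanging $p$ and $q$ gives the reverse inequality. Thus a power of $p$ equals a power of $q$, both indices are $1$, and $H=K$. \qed

\section{Proof of Theorem \ref{all}}

Choose $c$ so that Lemmas \ref{psl} and \ref{comp} apply to all simple groups of order greater than $c$, and so that $c\ge|\PSL_2(q)|$ for $q\le9$. Let $m$ be the order of a large subgroup of $G$.
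Let $\Lambda$ be the set of components whose simple quotient is of the form $\PSL_2(q)$, and let $E$ be their product. Then $Z=Z(E)$ is a $2$-group.
Put $\Gamma=G/E$, and use bars for images in~$\Gamma$.

\medskip
{\it Step 1. There are pairwise commuting normal subgroups $C_r$ of $G$, one for each odd prime $r$, such that $\overline{H_r}\le\overline{C_r}$ for every large subgroup $H$.}

Let $C_r$ be generated by the $r$-elements that centralize every component $L$ with $r(L)\ne r$, and every $O_p(G)$ with $p\ne r$, $(p,r)\ne(2,3)$.
Let $x$ and $y$ be such generators of $C_r$ and $C_s$, where $r\ne s$ and, say, $s\ne3$. Then $x$ centralizes $O_s(G)$ and the components with $r(L)=s$, while
$y$ centralizes all other $O_p(G)$ and all other components. So $[x,y]$ lies in $V=C_G(F^*(G))=Z(F(G))$. We have
$$\langle x\rangle V=(\langle x\rangle V_{s'})\times V_s,\qquad\langle y\rangle V=(\langle y\rangle V_s)\times V_{s'}.$$
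Since $x[x,y]$ is an $r$-element, $[x,y]\in V_{s'}$. Since $y[y,x]$ is an $s$-element, $[x,y]\in V_s$. Hence $[C_r,C_s]=1$.

Let $H$ be large and $h\in H_r$. By Lemmas \ref{fit} and \ref{comp}, $h$ centralizes all subgroups named in the definition of $C_r$, except possibly the
components $L\in\Lambda$ with $r(L)\ne r$. On the product $E_1$ of these it induces an inner automorphism. So $h=eh_1$ with $e\in E_1$ and $h_1\in C_G(E_1)$.
The $r$-part of $h_1$ lies in $C_r$ and has image~$\overline h$.

\medskip
{\it Step 2. Two measures on the subgroups of $\Gamma$.}

Let $L\in\Lambda$ and $S=L/Z(L)=\PSL_2(q)$. Let $\Gamma_0\le\Gamma_1\le\Gamma_2$ be the images of the subgroups of $N_G(L)$ formed by the elements that induce on $S$ an automorphism from
$S$, $\PGL_2(q)$ and $\Aut(S)$, respectively, and put $\Gamma_3=\Gamma$. For $X\le\Gamma$, let $i_L(X)$ be the least $i$ with $X\le\Gamma_i$. Define numbers $a_i=a_i(L)$ by the table
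$$
\begin{array}{l|cccc}
 &a_0&a_1&a_2&a_3\\ \hline
q\text{ even}&q+1&q+1&q&q\\
q\text{ special}&q&(q+1)/2&(q-1)/2&|S|_2\\
\text{other odd }q&\max\{q,|S|_2\}&\max\{(q+1)/2,|S|_2\}&|S|_2&|S|_2
\end{array}
$$
Put $b=b(L)=|S|_{r(S)}$ if $r(S)$ is defined, and $b=a_0$ otherwise. These numbers have the following properties.

(I) $a_0\ge a_1\ge a_2\ge a_3=|S|_2$ and $a_0\ge b$.

(II) The $2$-parts of $a_0,a_1,a_2,a_3$ form a nondecreasing sequence, and $b$ is odd.

(III) If $b\ne a_0$, then $b$ is a Mersenne prime greater than $3$, and $a_0$ has the form $2^j$ or $2^j+1$.

For $X\le\Gamma$ put
$$\alpha(X)=|X|\prod_{L\in\Lambda}a_{i_L(X)}(L),\qquad
\beta(X)=|X|\,|C_Z(X)|\prod_{L\in\Lambda,\ i_L(X)>0}\frac{b(L)}{a_0(L)}.$$
Both functions are invariant under conjugation. For $\mu\in\{\alpha,\beta\}$ and $X,X'\le\Gamma$ we have
\begin{equation}\label{super}
\mu(X)\mu(X')\le\mu(X\cap X')\,\mu(\langle X,X'\rangle).
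\end{equation}
Indeed, this holds factor by factor. For $|X|$ it is the product formula. For $|C_Z(X)|$ it follows from $C_Z(X)C_Z(X')\le C_Z(X\cap X')$. For the other factors it follows from (I),
because $i_L(\langle X,X'\rangle)$ is the maximum of $i_L(X)$ and $i_L(X')$, while $i_L(X\cap X')$ is at most their minimum.

Call a pair $(A,B)$ of subgroups of $\Gamma$ {\it admissible} if

$\bullet$ $A$ is a $2$-group, and $B$ is a product of $r$-subgroups $B_r\le\overline{C_r}$ over the odd primes $r$;

$\bullet$ $[A,B]=1$;

$\bullet$ for each $L\in\Lambda$, either $i_L(A)=0$ or $i_L(B)=0$.

\noindent
For such a pair put $w_L=b(L)$ if $i_L(B)>0$, and $w_L=a_{i_L(A)}(L)$ otherwise. Then $w_L$ is constant on the orbits of $A\times B$, and
\begin{equation}\label{val}
\alpha(A)\beta(B)=|A|\,|B|\,|C_Z(B)|\prod_{L\in\Lambda}w_L.
\end{equation}

\medskip
{\it Step 3. Every admissible pair satisfies $\alpha(A)\beta(B)\le m$. If $H$ is large, then $(\overline{H_2},\overline{H_{2'}})$ is admissible and attains equality.}

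Let $\Delta$ be an orbit of $A\times B$ on $\Lambda$, of length $n$, and let $L\in\Delta$ and $S=L/Z(L)$. We choose a nilpotent subgroup $Y_\Delta\le\Aut(S^n)$ with the same outer image as $A\times B$ and with
$|Y_\Delta\cap S^n|=w_L^n$. Let $M$ be the preimage of this outer image in $\Aut(S^n)$.

If $i_L(B)>0$, then $r(S)$ is defined and $M/S^n$ is an $r(S)$-group. We take a Sylow $r(S)$-subgroup of $M$. Otherwise $M/S^n$ is a $2$-group. If $w_L=|S|_2$, as always happens when $n>1$, we take
a Sylow $2$-subgroup of $M$. In the remaining cases $n=1$. If $i_L(A)=0$, we take an abelian subgroup of $S$ of order $a_0$. If $i_L(A)=1$, we take a torus of order $q+1$ in $M=\PGL_2(q)$.
If $i_L(A)=2$, then $q$ is special and we take $T^*\cap M$.

Let $Y$ consist of the elements of $\prod_\Delta Y_\Delta$ whose outer image lies in that of $A\times B$. Lemma~\ref{lift}, applied to $A\times B$ and $Y$, gives a nilpotent subgroup of $G$ of order \eqref{val}.
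This proves the inequality.

Now let $H$ be large and $(A,B)=(\overline{H_2},\overline{H_{2'}})$. By Lemma~\ref{comp}, each $Y_\Delta(H)$ is as in Lemma~\ref{psl}. So its outer image is a $2$-group or has odd order. Together with Step~1 this shows that $(A,B)$ is admissible.
Also
\begin{equation}\label{loc}
|Y_\Delta(H)\cap S^n|\le w_L^n.
\end{equation}
In case (1) of Lemma~\ref{psl} this holds because, by (I), $w_L\ge|S|_s$ when $Y_\Delta(H)$ is an $s$-group. In cases (2) and (3) it is seen from the table. By Lemma~\ref{lift} and \eqref{val}, we get $m=|H|\le\alpha(A)\beta(B)$. So equality holds.

We record two consequences. First, \eqref{loc} is an equality, so in case (1) the group $Y_\Delta(H)$ is a Sylow subgroup of $Y_\Delta(H)S^n$. Second, the image of $H$ in $\Aut(E/Z)$ contains
$\prod_\Delta(Y_\Delta(H)\cap S^n)$, and hence is determined by $\overline H$ and the groups $Y_\Delta(H)$.

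\medskip
{\it Step 4. If $H$ and $K$ are large, then $\overline H$ and $\overline K$ are conjugate in $J=\langle\overline H,\overline K\rangle$.}

Let $(A,B)$ and $(A',B')$ be the corresponding admissible pairs. Choose $g\in J$, $A_0\le A\cap A'^g$ and $B_0\le B\cap B'^g$ so that $\alpha(A_0)\beta(B_0)$ is as large as possible.
After conjugating $(A',B')$ we may assume that $g=1$.

By Sylow's theorem there is $x\in\langle A,A'\rangle$ such that $P=\langle A,A'^x\rangle$ is a $2$-group. Similarly, for each odd $r$ there is
$y_r\in\langle B_r,B'_r\rangle\le\overline{C_r}$ such that $\langle B_r,(B'_r)^{y_r}\rangle$ is an $r$-group. Put $y=\prod_ry_r$. By Step~1, $Q=\langle B,B'^y\rangle$ is the direct product of these $r$-groups.

The group $\langle A,A'\rangle$ centralizes $B_0$. If $i_L(B_0)>0$, then $i_L(A)=i_L(A')=0$, and so $i_L(P)=0$. Thus $(P,B_0)$ is admissible, and in the same way so is $(A_0,Q)$.
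Since $B_0\le B\cap B'^x$ and $A_0\le A\cap A'^y$, our choice of $A_0$ and $B_0$ gives
$$\alpha(A\cap A'^x)\le\alpha(A_0),\qquad\beta(B\cap B'^y)\le\beta(B_0).$$
By \eqref{super},
$$\alpha(P)\beta(B_0)\cdot\alpha(A_0)\beta(Q)\ge\alpha(A)\alpha(A')\beta(B)\beta(B')=m^2.$$
Step 3 now forces $\alpha(P)\beta(B_0)=m=\alpha(A)\beta(B)$.

Compare the $2$-parts of these two numbers, using \eqref{val}. We have $A\le P$ and $B_0\le B$. So $|C_Z(B)|\le|C_Z(B_0)|$, and by (II) the $2$-part of each $w_L$ is no larger for $(A,B)$ than for $(P,B_0)$.
Therefore $|P|\le|A|$, and $P=A$. The same argument, applied to $(A'^x,B'^x)$, gives $P=A'^x$. So we may assume that $A'=A$.

Choose $y$ and $Q=\langle B,B'^y\rangle$ for the new pairs as before. The pairs $(A,Q)$ and $(A,B\cap B'^y)$ are admissible, so \eqref{super} and Step~3 give $\beta(Q)=\beta(B)$. This means that
$$|Q:B|\prod_{L\in\Lambda'}b(L)=|C_Z(B):C_Z(Q)|\prod_{L\in\Lambda'}a_0(L),$$
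where $\Lambda'$ is the set of $L\in\Lambda$ with $i_L(B)=0<i_L(Q)$ and $b(L)\ne a_0(L)$. A Mersenne prime greater than $3$ divides no number $2^j+1$, because $2$ has odd order modulo this prime.
So $\Lambda'$ is empty by (III). Then the odd number $|Q:B|$ is a power of $2$, and $Q=B$. In the same way $Q=B'^y$. Since $y$ centralizes $A$, the claim follows.

\medskip
{\it Step 5. Conclusion.}

Replacing $K$ by a conjugate under $\langle H,K\rangle$ does not enlarge $\langle H,K\rangle$, so we may do this repeatedly. By Step~4 we may assume that $\overline H=\overline K$.

Let $\Delta$ be an orbit of $\overline H$ on $\Lambda$. The groups $Y_\Delta(H)$ and $Y_\Delta(K)$ have the same outer image, and by Step~3 they have the same order. Put $M=Y_\Delta(H)S^n$. By Step~3 and Lemma~\ref{psl}, either both are Sylow subgroups of $M$,
or each is the centralizer in $M$ of its own Sylow $t$-subgroup, which is a Sylow subgroup of $M$. In both cases Sylow's theorem shows that they are conjugate in their join, which is the image of $\langle H,K\rangle$.
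So we can arrange that $Y_\Delta(H)=Y_\Delta(K)$. Conjugation by an element of $\langle H,K\rangle$ preserves the equality $\overline H=\overline K$ and the equalities already obtained for other orbits. Hence we can do this for all $\Delta$ in turn.

By the end of Step 3, $H$ and $K$ now have the same images in $\Gamma$ and in $\Aut(E/Z)$. By Lemma~\ref{lift} they are conjugate in $\langle H,K\rangle$. \qed

\section{Proof of Theorem \ref{neg}}

In each part $G$ is the group of Lemma~\ref{fib}. In (1) and (2), $\pi$ is the set of all primes, $s=2$ and $t=3$. To obtain \eqref{prof} there, it suffices to check that
\begin{equation}\label{easy}
6x_6y_2y_3>x_1y_1^2\qquad\text{and}\qquad d\,x_dy_d\le x_1y_1\quad(d=2,3,6).
\end{equation}
We often use the following remark. If an automorphism permutes the factors of a direct product transitively, then a subgroup centralized by it projects injectively to each factor.

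\medskip
(1) Let $X=\AGamL_1(p^2)$ be the group of maps $v\mapsto av^\sigma+b$ of $\mathbb F_{p^2}$. Since $p\equiv1\pmod3$, sending such a map to the pair formed by $\sigma$ and the class of $a$ modulo cubes is an
epimorphism onto $\Z_2\times\Z_3$. Its kernel is a Frobenius group of order $p^2(p^2-1)/3$, so $x_1=p^2$. A nontrivial $p'$-element of $X$ centralizes at most $p$ translations, so $x_d\le(p^2-1)/3$ for $d>1$.
As $p+1$ is a power of $2$, the elements of odd order of $\mathbb F_{p^2}^*$ lie in $\mathbb F_p$. So the stabilizer of $0$ in $X$ is nilpotent, and $x_6=(p^2-1)/3$.

Let $Y=\AGL_1(9)^3\rtimes(\Z_2\times\Z_3)$, where $\Z_2$ acts on all three factors as the field automorphism and $\Z_3$ permutes the factors cyclically. A nilpotent subgroup of $\AGL_1(9)$ has order dividing $8$ or $9$.
Using a Sylow $3$-subgroup of $Y$, we get $y_1=y_3=729$. A $2$-element outside $\AGL_1(9)^3$ centralizes at most three translations in each factor. Using a Sylow $2$-subgroup, we get $y_2=512$.
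For $d=6$ the intersection with $\AGL_1(9)^3$ has $3$-part at most $27$, and $2$-part at most $8$ by the remark. So $y_6\le216$.

The first inequality in \eqref{easy} now reads $1024(p^2-1)>729p^2$, which is true, and the others are immediate. The group $G$ is a subdirect product of $X,X,Y,Y$. So it is solvable and $F(G)$ is a $\{3,p\}$-group.
For $p=7$ its order is $36\cdot(49\cdot16)^2\cdot72^6=2^{28}3^{14}7^4$.

\medskip
(2) Let $X=\Alt_5^3\rtimes(\Z_2\times\Z_3)$, where $\Z_2$ acts on all three factors as the transposition $(4\,5)$ and $\Z_3$ permutes the factors. The nilpotent subgroups of $\Alt_5$ have order at most $5$, and a $5$-cycle commutes with no odd permutation.
So $x_1=125$ and $x_2\le64$. If $3\mid d$, then by the remark the intersection with $\Alt_5^3$ either is a $3$-group or has order at most $5$. The group $(\langle(1\,2\,3)\rangle\wr\Z_3)\times\Z_2$ is nilpotent. Hence $x_3=x_6=27$.

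Let $Y=\PSL_2(8)^2\rtimes(\Z_2\times\Z_3)$, where $\Z_2$ interchanges the factors and $\Z_3$ acts on both as a field automorphism. The nilpotent subgroups of $\PSL_2(8)$ have order dividing $7$, $8$ or $9$, so $y_1=y_3=81$.
If $d$ is even, then the intersection with $\PSL_2(8)^2$ either is a $2$-group or has order at most $9$. So $y_2=64$. A $3$-element inducing an outer automorphism of $\PSL_2(8)$ centralizes no subgroup of order $4$ in it, so $y_6\le9$.

Thus $x_1y_1=10125$ and $6x_6y_2=10368$. For $d=2,3,6$ the number $d\,x_dy_d$ is at most $8192$, $6561$ and $1458$, respectively. So \eqref{easy} holds. By construction $F^*(G)=\Alt_5^6\times\PSL_2(8)^4$.

\medskip
(3) Let $u,v\in\pi$ be distinct and let $\lambda>0$. We first construct groups $Y(u,v)$, mapping onto $\Z_u\times\Z_v$, whose profiles $k_d$ satisfy $k_1=\max\{k_u,k_v\}$, with $k_u/k_v$ arbitrarily close to $\lambda$ and $k_{uv}/k_1$ arbitrarily small.

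Since $\log u/\log v$ is irrational, there are arbitrarily large integers $a,b$ with $(u^a/v^b)^{uv}$ as close to $\lambda$ as we wish. By Dirichlet's theorem there is a prime $\ell\notin\pi$ such that
$$\ell\equiv1+u^a\pmod{u^{a+1}},\qquad\ell\equiv-1+v^b\pmod{v^{b+1}},$$
and $\ell\equiv2$ modulo every other prime in $\pi$. By Dickson's theorem, the maximal nilpotent $\pi$-subgroups of $\PSL_2(\ell)$ are cyclic of order $u^a$ or $v^b$. Let $Y(u,v)$ be the regular wreath product
$\PSL_2(\ell)\wr(\Z_u\times\Z_v)$. Applying the remark on each orbit of coordinates, we find, for large $a$ and $b$, that
$$k_u=u^{auv},\qquad k_v=v^{buv},\qquad k_1=\max\{k_u,k_v\},\qquad k_{uv}\le\max\{u^{au},v^{bv}\}\le k_1^{1/5},$$
as required.

Choose $r<s<t$ in $\pi$. Take $Y=Y(s,t)$ with $\lambda=1$, $Y'=Y(s,r)$ with $\lambda=r/s$, and $Y''=Y(t,r)$ with $\lambda=r/t$. Denote their profiles by $y_d$, $k'_d$ and $k''_d$.
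Let $X$ consist of the pairs in $Y'\times Y''$ whose entries have the same image in $\Z_r$. It maps onto $\Z_s\times\Z_t$. A nilpotent subgroup of $X$ has either trivial or full image in $\Z_r$, so
$$x_d=\max\{k'_{d_s}k''_{d_t},\ r\,k'_{rd_s}k''_{rd_t}\}.$$
Put $\kappa=k'_1k''_1$. As the approximations improve,
$$\frac{(x_1,x_s,x_t,x_{st})}{\kappa}\to\Bigl(r,\frac rs,\frac rt,\frac{r^2}{st}\Bigr),\qquad
\frac{(y_1,y_s,y_t,y_{st})}{y_1}\to(1,1,1,0).$$
After division by $(\kappa y_1)^2$, the left side of \eqref{prof} tends to $r^3$, and the right side tends to $r^2$ or to $0$. So \eqref{prof} holds for a suitable choice.

\medskip
Finally, let $U$ and $V$ be nonconjugate $\pi$-large subgroups of $G$, of order $m$, and let $s$ be an odd prime not dividing $|G|$. By the remark, a nilpotent $\pi$-subgroup of $G\wr\Z_s$ not contained in the base group has order at most $sm<m^s$.
So $H=V\times U\times\dots\times U$ is $\pi$-large in $G\wr\Z_s$. A nontrivial cyclic shift of $H$ is conjugate to $H$ in $G\wr\Z_s$, but not in the base group, which contains them both. Hence $H$ is not pronormal. \qed

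\medskip
The construction in (3) needs $\pi$ to be finite and to avoid $2$ and $3$, while part (1) covers every $\pi$ containing $\{2,3,7\}$. We leave the following question open.

\begin{Prob}
Is there a set $\pi$ with $|\pi|\ge3$ such that the $\pi$-large subgroups of every group are conjugate?
\end{Prob}

\begin{thebibliography}{99}

\bibitem{Hall} P.~Hall, Theorems like Sylow's, {\it Proc. London Math. Soc.} (3) {\bf 6} (1956), 286--304.

\bibitem{Wie} H.~Wielandt, Zum Satz von Sylow, {\it Math. Z.} {\bf 60} (1954), 407--408.

\bibitem{VR} E.~P.~Vdovin and D.~O.~Revin, On the pronormality of Hall subgroups, {\it Siberian Math. J.} {\bf 54} (2013), 22--28.

\bibitem{Vd} E.~P.~Vdovin, Large nilpotent subgroups of finite simple groups, {\it Algebra and Logic} {\bf 39} (2000), 301--312.

\bibitem{AG} Z.~Arad and G.~Glauberman, A characteristic subgroup of a group of odd order, {\it Pacific J. Math.} {\bf 56} (1975), 305--319.

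\bibitem{Bi1} A.~Bialostocki, On products of two nilpotent subgroups of a finite group, {\it Israel J. Math.} {\bf 20} (1975), 178--188.

\bibitem{Ar} Z.~Arad, Abelian and nilpotent subgroups of maximal order of groups of odd order, {\it Pacific J. Math.} {\bf 62} (1976), 29--35.

\bibitem{Mann} A.~Mann, Injectors and normal subgroups of finite groups, {\it Israel J. Math.} {\bf 9} (1971), 554--558.

\bibitem{Bi2} A.~Bialostocki, Nilpotent injectors in symmetric groups, {\it Israel J. Math.} {\bf 41} (1982), 261--273.

\bibitem{Neu} A.~Neumann, Konjugiertheit von BN-Injektoren in endlichen Gruppen, abstract of a talk.

\bibitem{CD} A.~Chermak and A.~Delgado, A measuring argument for finite groups, {\it Proc. Amer. Math. Soc.} {\bf 107} (1989), 907--914.

\bibitem{Gl} G.~Glauberman, On Burnside's other $p^aq^b$ theorem, {\it Pacific J. Math.} {\bf 56} (1975), 469--476.

\bibitem{Gor} D.~Gorenstein, {\it Finite Groups}, Harper and Row, New York, 1968.

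\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, {\it The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{SS} T.~A.~Springer and R.~Steinberg, Conjugacy classes, in: {\it Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, Springer, Berlin, 1970, 167--266.

\bibitem{Hup} B.~Huppert, {\it Endliche Gruppen I}, Springer, Berlin, 1967.

\end{thebibliography}
\end{document}
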